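\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A converse of Weyl's law]{A converse of Weyl's law for Schr\"odinger operators with Schatten $p$-class resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34A55, 34L20, 34B24. Secondary: 34E20, 31A05.}
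\keywords{Inverse spectral theory, Weyl's law, Liouville--Green asymptotics, spectral $\zeta$-functions.}

\begin{abstract}
We determine when the eigenvalue asymptotics of a one-dimensional Schr\"odinger operator dictate the growth of its potential. The potential is even, locally integrable and bounded below, and the eigenvalue counting function is regularly varying. Let $Q$ be the increasing function obtained by formally inverting Weyl's law. We prove that the potential is asymptotic to $Q$ in the mean if and only if the spectrum does not condense on an exponential scale, and if and only if solutions grow and decay at the Liouville--Green rate of $Q$. This rate is the slowest one compatible with the spectrum.

If the eigenvalue spacings are asymptotically regular, then the average of the potential over any fixed fraction of a wavelength is asymptotic to $Q$, with no exceptional set. For instance, spacings that tend to $2$ force the potential to be asymptotic to $x^2$ in this sense. As applications we compute, from the spectrum alone, the divergence rates of partial $\zeta$-values and the convergence rates of the eigenvalues of truncated problems.
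\end{abstract}

\maketitle

\section{Introduction}

Weyl's law computes the distribution of the eigenvalues of a confining Schr\"odinger operator from its potential $q$. This paper concerns the opposite direction. In one dimension Weyl's law is an Abel integral equation, and solving it produces an increasing function $Q$. This inversion underlies the Rydberg--Klein--Rees method of spectroscopy. It presupposes that $q$ is a single well to which semiclassical analysis applies. We ask whether the spectrum \emph{by itself} forces $q$ to be close to $Q$.

Theorem \ref{T1} gives a necessary and sufficient spectral condition for this to hold in the mean. Theorem \ref{T2} shows that regular spacing of the eigenvalues removes the exceptional set. No smoothness, monotonicity or upper bound is assumed for $q$.

The proofs start from the Hadamard factorization of a solution in the spectral parameter. After rescaling, its logarithm converges to a subharmonic function, which is identified by the Phragm\'en--Lindel\"of principle. A Riccati identity then recovers the potential. Theorem \ref{T2} also uses de Branges' uniqueness theorem on the scale of a single eigenvalue spacing.

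\subsection{Motivation via Liouville--Green asymptotics and partial $\zeta$-values}

Let $\tau=-d^2/dx^2+q$ have semibounded realizations with Schatten class resolvents. Let $\mathfrak p\ge0$ be the largest integer for which the series $\sum_n\lambda_n^{-\mathfrak p}$ over the eigenvalues diverges. Fucci, Piorkowski and Stanfill \cite[Thm.~1.8]{FPS} proved that principal and nonprincipal solutions of $\tau f=zf$ at $+\infty$ satisfy
\begin{equation}\label{FPS}
\frac{u(z,x)}{u(0,x)}\propto\exp\Big\{\sum_{\ell=1}^{\mathfrak p}\frac{z^\ell}{\ell}\zeta(\ell;(0,x))\Big\},\qquad
\frac{v(z,x)}{v(0,x)}\propto\exp\Big\{-\sum_{\ell=1}^{\mathfrak p}\frac{z^\ell}{\ell}\zeta(\ell;(0,x))\Big\}.
\end{equation}
Here the \emph{partial $\zeta$-value} $\zeta(\ell;(0,x))$ is the sum of the $(-\ell)$th powers of the Dirichlet eigenvalues on $(0,x)$. The hypothesis is purely spectral, but \eqref{FPS} does not give the size of $u(0,x)$, $v(0,x)$ or $\zeta(\ell;(0,x))$. The last of these is computed in \cite[Thm.~4.3]{FPS} assuming the Liouville--Green approximation, and \cite[Open Problem~4.4]{FPS} asks whether that approximation can in turn be deduced from spectral information. We will find the leading behavior of all three quantities from the eigenvalues, in the following setting.

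\begin{hypothesis}\label{H}
The potential $q\in L^1_{loc}(\R)$ is real, even and bounded below; adding a constant, we take $q\ge1$. The realization $T$ of $\tau$ in $L^2(\R)$ has discrete spectrum $\lambda_0<\lambda_1<\cdots$. The counting function $N(\lambda)=\#\{n:\lambda_n\le\lambda\}$ is regularly varying of index $\kappa>1/2$, that is, $N(t\lambda)/N(\lambda)\to t^\kappa$ for all $t>0$.
\end{hypothesis}

Equivalently, we are given the Neumann and Dirichlet spectra of a potential on the half-line, which are the data of Borg's uniqueness theorem (see \cite{LG}). By Ikehara's theorem, the assumption on $N$ holds if the only singularity of the spectral $\zeta$-function in $\Re s\ge\kappa$ is a simple pole at $\kappa$.

Define $d>0$ by $\kappa=\frac12+\frac1d$, and let $c_d=\frac1\pi\int_0^1(1-t^d)^{1/2}dt$. By \cite[Sect.~1.5]{BGT} there is a continuous, strictly increasing $Q\ge1$, regularly varying of index $d$ and unique up to asymptotic equivalence, such that
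\begin{equation}\label{Q}
N(Q(x))\sim2c_d\,x\sqrt{Q(x)},\quad\text{or equivalently}\quad N(\lambda)\sim\frac2\pi\int_0^\infty(\lambda-Q(x))_+^{1/2}dx .
\end{equation}
Its Liouville--Green exponent is
\[
S(x)=\int_0^x\sqrt{Q(t)}\,dt\sim\frac{2}{d+2}\,x\sqrt{Q(x)} .
\]
Both $Q$ and $S$ depend only on the spectrum. If $\lambda_n\sim2n$, then $Q(x)\sim x^2$.

\begin{remark}
The direct problem has been studied in great generality; see \cite{BDY} and its references. The inverse results we know of assume in advance that $q$ is a small perturbation of a model potential \cite{CKK,Gu,Le,MT}, or use the spectra for all small values of Planck's constant together with smoothness \cite{CdV}. Eichinger and Luki\'c \cite{EL} relate the growth of solutions to the essential spectrum for uniformly locally integrable potentials. That class excludes confining potentials, whose spectra are polar sets.
\end{remark}

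\subsection{Summary of the main results}

The relevant spectral condition limits how tightly eigenvalues may cluster.

\begin{definition}\label{Dcond}
For $n\ge1$ and $\e>0$ let
\[
U_n(\e)=\frac1n\sum_{j\ne n}\ln^+\frac{\e\lambda_n}{|\lambda_j-\lambda_n|}.
\]
The spectrum is \emph{noncondensing} if, for every $\eta>0$, the upper density of $\{n:U_n(\e)>\eta\}$ tends to $0$ as $\e\downarrow0$.
\end{definition}

A single neighbor of $\lambda_n$ matters here only if it is exponentially close. A simple sufficient condition is
\begin{equation}\label{sep}
\liminf_{n\to\infty}\,n(\lambda_{n+1}-\lambda_n)/\lambda_n>0 .
\end{equation}
Indeed, for small $\e$ and large $n$ only $n/2\le j\le2n$ contribute. For these $|\lambda_j-\lambda_n|\ge c|j-n|\lambda_n/n$, so that $U_n(\e)\le2\e/c$.

Eigenvalue asymptotics cannot detect very thin spikes of $q$, so some averaging is unavoidable. We use averages of the type introduced by Otelbaev \cite{MO}.

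\begin{definition}
For $a>0$ let $l=l_a(x)>0$ be the solution of $l\int_{x-l}^xq=a^2$, and put
\[
q_a(x)=\frac1l\int_{x-l}^xq(t)\,dt=\frac{a^2}{l^2}.
\]
\end{definition}

Thus $q_a(x)$ is the mean of $q$ over the fraction $a/2\pi$ of the local wavelength.

\begin{theorem}\label{T1}
Assume Hypothesis \ref{H}. Then for every $z\in\C$,
\begin{equation}\label{univ}
\liminf_{x\to\infty}\frac{\ln|v(z,x)|}{S(x)}\ge1,\qquad\limsup_{x\to\infty}\frac{\ln|u(z,x)|}{S(x)}\le-1 .
\end{equation}
Moreover, the following are equivalent:\\[1mm]
$(i)$ The spectrum is noncondensing.\\[1mm]
$(ii)$ For every $a>0$, $\ \int_0^x\big|\sqrt{q_a(t)}-\sqrt{Q(t)}\big|\,dt=o\big(\int_0^x\sqrt{Q(t)}\,dt\big)$.\\[1mm]
$(iii)$ $\ln|v(z,x)|\sim S(x)$ for some, equivalently every, $z\in\C$.\\[1mm]
$(iv)$ $\ln|u(z,x)|\sim-S(x)$ for some, equivalently every, $z\in\C$.
\end{theorem}

\begin{theorem}\label{T2}
Assume Hypothesis \ref{H} and
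\begin{equation}\label{clock}
\lambda_{n+1}-\lambda_n\sim\frac{\lambda_n}{\kappa n}.
\end{equation}
Then $q_a(x)\sim Q(x)$ as $x\to\infty$, for every $a>0$. Equivalently, for every $s>0$ the mean of $q$ over $[x-sQ(x)^{-1/2},x]$ is asymptotic to $Q(x)$. In addition, $\int_0^xq\sim\int_0^xQ$.
\end{theorem}

The case of the harmonic oscillator reads as follows.

\begin{corollary}
Let $q$ be even, locally integrable and bounded below. If the spectrum is discrete and $\lambda_{n+1}-\lambda_n\to2$, then
\[
\frac xs\int_{x-s/x}^xq(t)\,dt\sim x^2\quad\text{for every }s>0,\qquad\int_0^xq(t)\,dt\sim\frac{x^3}{3}.
\]
\end{corollary}

Finally we return to the quantities studied in \cite{FPS}. Let $\lambda_j(0,x)$, $j\ge0$, be the Dirichlet eigenvalues on $(0,x)$, so that $\lambda_j(0,x)\downarrow\lambda_{2j+1}$.

\begin{corollary}\label{C}
Assume Hypothesis \ref{H}.\\[1mm]
$(i)$ If the spectrum is noncondensing, then for $1\le\ell\le\mathfrak p$,
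\[
\zeta(\ell;(0,x))\sim\frac{(2\ell-3)!!}{2^\ell(\ell-1)!}\int_0^xQ(t)^{\frac12-\ell}\,dt .
\]
$(ii)$ For each $j$, one has $\ln(\lambda_j(0,x)-\lambda_{2j+1})\sim-2S(x)$ if and only if the spectrum is noncondensing.
\end{corollary}

\begin{remark}
Several ideas come from orthogonal polynomials. The inequality \eqref{univ} and its case of equality are modeled on Stahl--Totik regularity \cite{EL,ST}. The implication $(iii)\Rightarrow(ii)$ is an analog of Simon's Ces\`aro--Nevai theorem \cite{Si}. Limits of zero distributions subject to an upper constraint go back to Lax and Levermore \cite{LL}. For discrete orthogonal polynomials they were found by Rakhmanov \cite{Ra96} and Dragnev and Saff \cite{DS}, under sufficient separation conditions akin to Definition \ref{Dcond}. Theorem \ref{T2} plays the role of Rakhmanov's theorem \cite{Ra83} and of Freud's conjecture \cite{LMS}. Its proof follows Remling \cite{Re07} in showing that limits at infinity are reflectionless, and it uses the rescaling of canonical systems of Eichinger, Luki\'c and Simanek \cite{ELS}. Since $T$ has no absolutely continuous spectrum, the theorems of \cite{ELS,Re07} do not give this conclusion.
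\end{remark}

\subsection{Notation}
\begin{itemize}
\item We write $f\sim g$ if $f/g\to1$, and $f\propto g$ if $f/g$ has a finite nonzero limit. Primes denote derivatives in the space variable, and $c,C$ are positive constants.
\item $u(z,\cdot)$ is a nonzero solution of $\tau f=zf$ that is square integrable at $+\infty$, and $v(z,\cdot)$ is any solution independent of it.
\item $\theta(z,\cdot)$ and $\varphi(z,\cdot)$ are the solutions with $\theta=\varphi'=1$ and $\theta'=\varphi=0$ at $x=0$.
\item $\|\cdot\|_x$ is the norm of $L^2(0,x)$, and square roots are principal branches.
\end{itemize}

\subsection{Outline of paper}
\begin{itemize}
\item Section \ref{S2} collects background and three elementary estimates.
\item Section \ref{S3} relates the growth of solutions to the spectrum.
\item Section \ref{S4} recovers the potential and completes the proofs of Theorems \ref{T1} and \ref{T2}.
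\item Section \ref{S5} proves Corollary \ref{C}.
\item Section \ref{S6} gives examples that delimit the results.
\end{itemize}

\section{Background on half-line problems}\label{S2}

Hypothesis \ref{H} is in force through Section \ref{S5}. For the standard facts below see \cite[Ch.~9]{Te}.

For $0<x\le\infty$ let $T_x$ be the realization of $\tau$ in $L^2(0,x)$ with a Neumann condition at $0$ and, if $x<\infty$, a Dirichlet condition at $x$. Denote its eigenvalues by $1\le\mu_0(x)<\mu_1(x)<\cdots$ and its counting function by $N_x$. Then $\mu_j:=\mu_j(\infty)=\lambda_{2j}$. For finite $x$, the number of zeros of $\theta(\lambda,\cdot)$ in $(0,x]$ is $N_x(\lambda)$. Hadamard's theorem and comparison with $q=0$ give
\begin{equation}\label{Had}
\theta(z,x)=\theta(0,x)\prod_{j\ge0}\Big(1-\frac z{\mu_j(x)}\Big),\qquad N_x(\lambda)\le\min\Big\{\frac{x\sqrt\lambda}{\pi}+\frac12,\ x\sqrt\lambda\Big\}.
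\end{equation}
Inserting a Dirichlet condition is a rank one perturbation. Hence for every interval $J$,
\begin{equation}\label{inter}
\#\{j:\mu_j(x)\in J\}\le\#\{j:\mu_j(x')\in J\}+1,\qquad x\le x'\le\infty .
\end{equation}
For $z\le0$ the function $\theta(z,\cdot)$ is increasing and convex on $[0,\infty)$. Comparison of Riccati equations gives
\begin{equation}\label{ric}
\frac{\theta'}{\theta}(z,x)\ge k\tanh kx,\qquad-\frac{u'}{u}(z,x)\ge k,\qquad\text{if } 0<k\le\sqrt{1-z}.
\end{equation}
The diagonal Green function $G(z,x)=(\theta'/\theta-u'/u)^{-1}$ of $T_\infty$ is a Herglotz function of $z$. It satisfies (see \cite{GS})
\begin{equation}\label{xi}
\ln\frac{G(z,x)}{G(z_0,x)}=\int_0^\infty\Big(\frac1{t-z}-\frac1{t-z_0}\Big)\xi_x(t)\,dt,\qquad0\le\xi_x\le\min\{1,N_\infty-N_x\}.
\end{equation}
Here $\xi_x$ is $N_\infty-N_x$ minus the Dirichlet counting function of $(x,\infty)$, and $\frac1\pi\arg G(\cdot,x)$ is its Poisson integral.

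We use de Branges' theorem in the following form. Put $\mathcal J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $H\ge0$ be a real measurable $2\times2$ matrix function on $[0,\infty)$ with trace $2$, and let $Y_H(w,t)$ solve $\partial_tY=w\mathcal JHY$, $Y(w,0)=I$. For $\Im w>0$ the Weyl function $m_H(w)$ is determined by requiring $\int_0^\infty f^*Hf\,dt<\infty$ for $f=Y_H(1,m_H)^\top$.

\begin{theorem}[{de Branges; see \cite[Ch.~5]{Re18}}]\label{dB}
If $m_{H_n}\to m_H$ locally uniformly in the upper half-plane, then $Y_{H_n}\to Y_H$ uniformly on compact subsets of $\C\times[0,\infty)$.
\end{theorem}

\begin{lemma}\label{Lnorm}
Let $z\notin\R$ and $B(z)=1+|z|/|\Im z|$. Then
\[
\|\theta(z,\cdot)\|_x\le B(z)\sqrt x\,|\theta(z,x)|,\qquad\|\varphi(z,\cdot)\|_x\le B(z)^2\sqrt x\,|\theta(z,x)| .
\]
If $x\ge1$ and $|z|$ is large, then $|\theta(z,x)|\ge\big(3B(z)\sqrt x\,|z|^{1/4}\big)^{-1}$.
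\end{lemma}

\begin{proof}
The function $y_z=\theta(z,\cdot)/\theta(z,x)$ satisfies $y_z=y_0+z(T_x-z)^{-1}y_0$, and $0<y_0\le1$. This gives the first bound. The same argument gives $\|\varphi(z,\cdot)\|_x\le B(z)\sqrt x\,|\varphi(z,x)|$. The quotient $\varphi(z,x)/\theta(z,x)$ is the Green function of $T_x$ at $(0,0)$. By the eigenfunction expansion, its modulus is at most $B(z)$ times its value at $z=0$. That value is $\int_0^x\theta(0,t)^{-2}dt\le1$, since $\theta(0,t)\ge\cosh t$. This gives the second bound.

Finally, the equation $\theta(z,t)=1+\int_0^t(t-s)(q(s)-z)\theta(z,s)\,ds$ shows that $|\theta(z,t)|\ge\frac12$ for $0\le t\le\frac12|z|^{-1/2}$ and large $|z|$. Hence $\|\theta(z,\cdot)\|_x\ge\frac13|z|^{-1/4}$.
\end{proof}

\begin{lemma}\label{Lgap}
Let $n\ge1$ and $g_n=\min\{\lambda_{2n}-\lambda_{2n-1},\lambda_{2n+1}-\lambda_{2n}\}$. Then $\sup_x|\theta(\mu_n,x)|\le C\lambda_{2n+1}^{5/4}/g_n$.
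\end{lemma}

\begin{proof}
Let $\gamma_j^{-1}=\int_0^\infty\theta(\mu_j,x)^2dx$. The function $G(z,0)=\sum_j\gamma_j/(\mu_j-z)$ vanishes at $\lambda_{2n\pm1}$. Subtracting these two equations gives
\[
\frac{\gamma_n}{(\mu_n-\lambda_{2n-1})(\lambda_{2n+1}-\mu_n)}=\sum_{j\ne n}\frac{\gamma_j}{(\mu_j-\lambda_{2n-1})(\mu_j-\lambda_{2n+1})}\ge\frac{\gamma_0}{\lambda_{2n+1}^2},
\]
because every term is positive. Since $q\ge0$, we have $\int_0^\infty\theta'(\mu_n,x)^2dx\le\mu_n/\gamma_n$. Therefore $\sup_x\theta(\mu_n,x)^2\le2\sqrt{\mu_n}/\gamma_n$.
\end{proof}

\begin{lemma}\label{Lpot}
Let $\rho$ be the distance from $\mu_n$ to the spectrum of $T_x$. Then for every $r>0$,
\[
\sum_j\ln^+\frac r{|\mu_j(x)-\mu_n|}\le2\ln^+\frac r\rho+\sum_{j\ne n}\ln^+\frac r{|\mu_j-\mu_n|}.
\]
\end{lemma}

\begin{proof}
The left side is $\int_0^r\#\{j:|\mu_j(x)-\mu_n|\le t\}\,dt/t$. The count vanishes for $t<\rho$. By \eqref{inter} it never exceeds $2+\#\{j\ne n:|\mu_j-\mu_n|\le t\}$.
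\end{proof}

\section{Growth of solutions and condensation of the spectrum}\label{S3}

\subsection{Scaling limits and a universal lower bound}

From now on $X\to\infty$, and
\[
R=Q(X),\qquad h=\frac1{X\sqrt R},\qquad\nu_X=h\sum_j\delta_{\mu_j(X)/R},\qquad L_X(z)=h\ln|\theta(Rz,X)| .
\]
Note that $h\ln X$ and $h\ln R$ tend to $0$. For $0<y\le\infty$ define measures $\sigma_y$ on $[0,\infty)$ by
\[
\sigma_y([0,\lambda])=\frac1\pi\int_0^y(\lambda-t^d)_+^{1/2}dt,\qquad\sigma:=\sigma_\infty .
\]
Then $\sigma_y\le\sigma$, with equality on $[0,y^d]$. By \eqref{Q}, $hN_\infty(R\lambda)\to\sigma([0,\lambda])=c_d\lambda^\kappa$. For finite $y$ the function
\[
\Lambda_y(z)=\Re\int_0^y\sqrt{t^d-z}\,dt
\]
is continuous and subharmonic on $\C$, with Riesz measure $\frac1{2\pi}\Delta\Lambda_y=\sigma_y$. It vanishes on $[y^d,\infty)$ and is positive elsewhere. Moreover, $\Lambda_y(z)=y\Re\sqrt{-z}+o(1)$ at infinity, and $hS(X)\to\Lambda_1(0)$.

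By \eqref{Had} we have $\nu_X([0,t])\le\sqrt t$. Hence every sequence $X\to\infty$ has a subsequence along which $\nu_X\to\nu$ vaguely and $L_X(0)\to L(0)\in[0,\infty]$. For such a subsequence put
\[
P(z)=\int\ln\Big|1-\frac zt\Big|\,d\nu(t),\qquad P_\e(z)=\int\ln\frac{\max\{|t-z|,\e\}}{t}\,d\nu(t),\qquad L=L(0)+P .
\]
We call $(L,\nu)$ a \emph{scaling limit}. The case $L\equiv+\infty$ is allowed.

\begin{lemma}\label{Llim}
Every scaling limit has the following properties.\\[1mm]
$(i)$ $\nu\le\sigma$ and $\nu([0,t])\le\sqrt t/\pi$. The function $P$ is continuous and subharmonic, with $P(z)\le|z|^{1/2}$ and $P(ir)\le\Re\sqrt{-ir}$ for $r\in\R$.\\[1mm]
$(ii)$ $P_\e\downarrow P$ locally uniformly as $\e\downarrow0$. For fixed $\e$, locally uniformly in $z\in\C$,
\begin{equation}\label{split}
L_X(z)=L_X(0)+P_\e(z)-\int\ln^+\frac\e{|t-z|}\,d\nu_X(t)+o(1).
\end{equation}
Thus $L_X\le L+o(1)$ locally uniformly on $\C$, and $L_X\to L$ locally uniformly off $[0,\infty)$.\\[1mm]
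$(iii)$ $L\ge0$ on $\C$, and $L(-r)\ge\sqrt r$ for $r>0$.
\end{lemma}

\begin{proof}
The bounds on $\nu$ follow from \eqref{Had} and \eqref{inter}. Integration by parts turns the second one into the bounds on $P$. The density $\kappa c_dt^{\kappa-1}$ of $\sigma$ is locally in $L^p$ for some $p>1$. Hence $P_\e-P=\int\ln^+(\e/|t-z|)\,d\nu(t)\to0$ locally uniformly, and $P$ is continuous. Formula \eqref{split} follows from \eqref{Had} and vague convergence, since the bound $\nu_X([0,t])\le\sqrt t$ controls the integrals near $0$ and $\infty$.

Lemma \ref{Lnorm} gives $L\ge0$ off the real axis, hence everywhere by continuity. By \eqref{ric} we have $\theta(-k^2,X)\ge\cosh kX$, which gives $L(-r)\ge\sqrt r$.
\end{proof}

We will use the following consequence of the Phragm\'en--Lindel\"of principle in half-planes. A nonnegative subharmonic function on $\C$ which is $O(1+|z|^{1/2})$ and bounded on some straight line is bounded, hence constant.

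\begin{proposition}\label{Plow}
Every scaling limit satisfies $L\ge\Lambda_1$. If $L(0)=\Lambda_1(0)$, then $L=\Lambda_1$ and $\nu=\sigma_1$.
\end{proposition}

\begin{proof}
We may assume that $L$ is finite. Let $y<1$ and $w=\Lambda_y-L$. Off $[y^d,\infty)$ the Riesz measure of $w$ is $\sigma-\nu\ge0$. On $[y^d,\infty)$ we have $w=-L\le0$. Hence $w_+$ is subharmonic on $\C$, and $w_+\le\Lambda_y$. By Lemma \ref{Llim}$(iii)$ it vanishes on $\R$ outside a bounded set. Therefore $w_+\equiv0$, and we let $y\uparrow1$.

The function $\Lambda_1-L\le0$ is subharmonic on the connected set $\C\setminus[1,\infty)$. If it vanishes at $0$, it vanishes identically by the maximum principle.
\end{proof}

Consequently
\begin{equation}\label{low}
\liminf_{x\to\infty}\frac{\ln\theta(0,x)}{S(x)}\ge1 .
\end{equation}
The case of equality is the statement
\begin{equation}\label{LG}
\ln\theta(0,x)\sim S(x).
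\end{equation}
If \eqref{LG} holds, then $(\Lambda_1,\sigma_1)$ is the only scaling limit. Replacing $X$ by $yX$ and using $Q(yX)\sim y^dR$, we then obtain for every $y>0$
\begin{equation}\label{scaled}
h\ln\theta(Rz,yX)\to\Lambda_y(z)\quad(z\le0),\qquad hN_{yX}(R\lambda)\to\sigma_y([0,\lambda]),
\end{equation}
the latter locally uniformly in $\lambda$.

\subsection{Sufficiency of noncondensation}

\begin{proposition}\label{Psuff}
If the spectrum is noncondensing, then \eqref{LG} holds.
\end{proposition}

\begin{proof}
Fix a scaling limit. We first show that
\begin{equation}\label{claim}
\min_JL\le0\quad\text{for every compact interval }J\subset(0,\infty)\text{ with }\nu(J)<\sigma(J).
\end{equation}
The intervals $(\lambda_{2n-1},\lambda_{2n+1})$ are disjoint, and $(\sigma(J)+o(1))/h$ of them lie in $RJ$. At most $(\nu(J)+o(1))/h$ of these contain an eigenvalue of $T_X$. So at least $c/h$ contain none, and their indices satisfy $n\le C/h$.

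Let $\eta>0$. By noncondensation there is an $\e>0$ such that, for every large $X$, one of these indices satisfies $U_{2n}(\e)\le\eta$. For this $n$ we have $g_n\ge\e\mu_ne^{-2n\eta}$, so Lemma \ref{Lgap} gives
\[
L_X(\mu_n/R)\le2hn\eta+o(1).
\]
Let $\e'=\e\min J$, so that $\e'R\le\e\mu_n$. In Lemma \ref{Lpot} we have $\rho\ge g_n$, whence
\[
\int\ln^+\frac{\e'}{|t-\mu_n/R|}\,d\nu_X(t)\le6hn\eta .
\]
Now \eqref{split} and $P_{\e'}\ge P$ give $L_X(0)+\min_JP\le8C\eta+o(1)$. Since $C$ does not depend on $\eta$, \eqref{claim} follows.

Because $\kappa>1/2$, Lemma \ref{Llim}$(i)$ shows that $\nu\ne\sigma$. So $L$ is finite by \eqref{claim}, and by continuity $L\le0$ on the support of $\sigma-\nu$.

Let $y>1$ and $w=L-\Lambda_y$. On the open set $\{w>0\}$ we have $L>0$, so there the Riesz measure of $w$ is $\sigma-\sigma_y\ge0$. Thus $w_+$ is subharmonic on $\C$. By Lemma \ref{Llim}$(i)$ it is $O(1+|z|^{1/2})$ and vanishes on the imaginary axis outside a bounded set. Hence $w_+\equiv0$. Letting $y\downarrow1$ gives $L(0)\le\Lambda_1(0)$, which together with \eqref{low} proves \eqref{LG}.
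\end{proof}

\subsection{Necessity of noncondensation}

\begin{proposition}\label{Pnec}
If \eqref{LG} holds, then the spectrum is noncondensing.
\end{proposition}

\begin{proof}
Fix $\beta\in(0,1)$, and let $J=[1,1+\beta]$ and $I_X=\{n:\lambda_n\in RJ\}$. Let $\psi_n$ be the normalized eigenfunctions of $T$, and put $p_n=\int_{-X}^X\psi_n^2$.

\textbf{First part: most eigenfunctions are visible in $[-X,X]$.} Impose Dirichlet conditions at $\pm X$ and Neumann conditions at $0\pm$. This changes the resolvent of $T$ by an operator of rank at most $3$ and norm at most $2/|\Im z|$. Taking the trace over $L^2(-X,X)$, we get
\begin{equation}\label{trace}
\Big|\sum_j\frac{p_j}{\lambda_j-z}-2\sum_j\frac1{\mu_j(X)-z}\Big|\le\frac6{|\Im z|}.
\end{equation}
Hence $h\sum_jp_j\delta_{\lambda_j/R}\to2\sigma_1$ vaguely, while $h\sum_j\delta_{\lambda_j/R}\to2\sigma$.

Call $n$ \emph{bad} if $p_n<\frac12$. We have $(\sigma-\sigma_1)(J)\le C\beta^{3/2}$ and $\sigma(J)\ge c\beta$. So for large $X$ the proportion of bad indices in $I_X$ is at most $C\sqrt\beta$. Call $n\in I_X$ \emph{typical} if, in every interval of integers in $I_X$ that contains $n$, at most one third of the indices are bad. By the Hardy--Littlewood maximal inequality on $\mathbb Z$, all but a proportion $C\sqrt\beta$ of $I_X$ is typical. A typical index and its neighbors in $I_X$ are not bad.

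\textbf{Second part: adjacent eigenvalues.} The functions $\ln\|\theta(z,\cdot)\|_X$ and $\ln\|\varphi(z,\cdot)\|_X$ are subharmonic in $z$. Average them over the circle $|z-\lambda|=\e R$, use Lemmas \ref{Lnorm} and \ref{Llim}$(ii)$, and let $\e\downarrow0$. Since $\Lambda_1=0$ on $J$, we find
\[
\|\theta(\lambda,\cdot)\|_X+\|\varphi(\lambda,\cdot)\|_X\le e^{o(1/h)}\qquad\text{uniformly for }\lambda\in RJ .
\]
Each $\psi_n$ equals $b_n\theta(\lambda_n,\cdot)$ or $b_n\varphi(\lambda_n,\cdot)$, according to parity. If $n\in I_X$ is not bad, it follows that $|b_n|\ge e^{-o(1/h)}$. Green's identity on $(0,\infty)$ gives
\[
|b_nb_{n+1}|=(\lambda_{n+1}-\lambda_n)\Big|\int_0^\infty\psi_n\psi_{n+1}\Big|\le\lambda_{n+1}-\lambda_n .
\]
So there is $t_0=t_0(X)\in(0,1)$ with $h\ln t_0\to0$ such that $\lambda_{n+1}-\lambda_n>t_0$ whenever $n,n+1\in I_X$ are not bad.

\textbf{Third part: clusters.} Let $n$ be typical, with $\lambda_n/R$ at distance at least $2\e$ from the endpoints of $J$. For $t\le2\e R$, typicality and \eqref{trace} give
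\[
\#\{j:|\lambda_j-\lambda_n|\le t\}\le6\sum_j\frac{p_jt^2}{(\lambda_j-\lambda_n)^2+t^2}\le12\,t\,\partial_t\ln|\theta(\lambda_n+it,X)|+36 .
\]
No other eigenvalue lies within $t_0$ of $\lambda_n$. Integrating against $dt/t$ from $t_0$ to $2\e R$ therefore gives
\[
nU_n(\e)\le12\ln\Big|\frac{\theta(\lambda_n+2i\e R,X)}{\theta(\lambda_n+it_0,X)}\Big|+36\ln\frac{2\e R}{t_0}.
\]
By Lemma \ref{Lnorm} the denominator is at least $e^{-o(1/h)}$. Since $hn\ge2c_d-o(1)$, we obtain
\[
U_n(\e)\le\frac6{c_d}\max_{\lambda\in J}\Lambda_1(\lambda+2i\e)+o(1),
\]
and the maximum tends to $0$ with $\e$.

Given $\eta>0$, it follows that for small $\e$ and all large $R$ the proportion of $n\in I_X$ with $U_n(\e)>\eta$ is at most $C(\sqrt\beta+\e/\beta)$. Intervals of the form $[R,(1+\beta)R]$ tile the half-line, so the same bound holds for the upper density of $\{n:U_n(\e)>\eta\}$. Let $\e\downarrow0$ and then $\beta\downarrow0$.
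\end{proof}

\section{Recovery of the potential}\label{S4}

\subsection{Convergence in the mean}

Let $m(x)=\theta'(0,x)/\theta(0,x)$, so that $m'+m^2=q$ and
\begin{equation}\label{var}
m(x)=\min\Big\{\int_0^x(f'^2+qf^2):f\in H^1(0,x),\ f(x)=1\Big\}.
\end{equation}
Since $q\ge1$, we have $l_a\le a$. For $x\ge a$,
\begin{equation}\label{comp}
\tfrac14\min\{1,a^2\}\le l_a(x)\,m(x)\le1+a^2,
\end{equation}
so $m$ is comparable with $\sqrt{q_a}=a/l_a$. For the upper bound take $f$ linear on $[x-l_a,x]$ and zero to the left of it. For the lower bound note that either $f\ge\frac12$ on this interval, or $f$ varies there by at least $\frac12$.

\begin{lemma}\label{Lloc}
Let $x_i,k_i>0$ with $k_ix_i\to\infty$. Put $\tilde q_i(s)=k_i^{-2}q(x_i+s/k_i)$ and $\tilde m_i(s)=k_i^{-1}m(x_i+s/k_i)$. Then $(a)\Rightarrow(b)\Leftrightarrow(c)\Rightarrow(d)$, where:\\[1mm]
$(a)$ $\tilde m_i\to1$ in measure on compact intervals;\\[1mm]
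$(b)$ $\int_{-s}^0\tilde q_i\to s$ for every $s>0$;\\[1mm]
$(c)$ $q_a(x_i)\sim k_i^2$ for every $a>0$, or just for every rational $a>0$;\\[1mm]
$(d)$ $\tilde m_i(0)\to1$.
\end{lemma}

\begin{proof}
We have $\tilde m_i'+\tilde m_i^2=\tilde q_i\ge0$, so $1/\tilde m_i(s)-s$ is nonincreasing. The convergence in $(a)$ is therefore locally uniform. Integrating the Riccati equation gives $(b)$.

The number $k_il_a(x_i)$ is the solution $s$ of $s\int_{-s}^0\tilde q_i=a^2$, and the left side increases with $s$. This shows $(b)\Leftrightarrow(c)$.

Assume $(b)$, so that $\tilde q_i\,ds\to ds$ vaguely on $(-\infty,0]$. Inserting compactly supported approximations of $e^s$ in the rescaled form of \eqref{var} gives $\limsup\tilde m_i(0)\le1$. The minimizers are then bounded in $H^1(-s,0)$ for each $s$. Passing to a limit $f$, uniformly and weakly in $H^1$, we get $\liminf\tilde m_i(0)\ge\int_{-s}^0(f'^2+f^2)\ge\tanh s$. Letting $s\to\infty$ gives $(d)$.
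\end{proof}

For $j=0,1$ and $y>0$ put
\[
f_j(y)=R^{-1/2}\,\frac{\theta'}{\theta}(-jR,Xy),\qquad a_j(y)=\sqrt{y^d+j}.
\]

\begin{lemma}\label{Lmean}
Statement $(ii)$ of Theorem \ref{T1} holds if and only if
\begin{equation}\label{mL1}
\int_0^x\big|m(t)-\sqrt{Q(t)}\big|\,dt=o(S(x)).
\end{equation}
\end{lemma}

\begin{proof}
After rescaling, the two statements say that $(q_a(Xy)/R)^{1/2}\to a_0(y)$ for every $a$, respectively $f_0\to a_0$, in $L^1(0,Y)$ for every $Y$. By \eqref{comp}, uniform integrability passes from either family to the other. By Vitali's theorem it suffices to compare convergence in measure. We apply Lemma \ref{Lloc} with $x=Xy$ and $k=\sqrt R\,a_0(y)$.

Suppose $f_0\to a_0$ in measure. By Fubini's theorem, $\int_{-s_0}^{s_0}\min\{1,|f_0(y+sh)-a_0(y)|\}\,ds\to0$ in $L^1_{loc}((0,\infty);dy)$ for each $s_0$. So every sequence $X\to\infty$ has a subsequence along which $(a)$, and hence $(c)$, holds for a.e.\ $y$.

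Conversely, suppose $q_a(Xy)/R\to y^d$ in measure for every $a$. Then every sequence has a subsequence along which $(c)$ for rational $a$, and hence $(d)$, holds for a.e.\ $y$.
\end{proof}

\begin{proposition}\label{Pmean}
Conditions \eqref{LG} and \eqref{mL1} are equivalent.
\end{proposition}

\begin{proof}
Since $\ln\theta(0,x)=\int_0^xm$, \eqref{mL1} implies \eqref{LG}. Assume \eqref{LG}. By \eqref{scaled},
\begin{equation}\label{weak}
\int_0^yf_j\to\int_0^ya_j,\qquad y>0,\ j=0,1 .
\end{equation}
We must upgrade this weak convergence to strong convergence.

Let $\delta=f_1-f_0$ and $\delta_0=a_1-a_0=1/(a_0+a_1)$. Subtracting the Riccati equations $hf_j'+f_j^2=q(Xy)/R+j$ gives $h\delta'=1-\delta(f_0+f_1)$, with $\delta(0)=0$. Since $f_0\ge0$, it follows that $0<\delta\le1$ for $y>0$, and
\begin{equation}\label{key}
\frac1\delta=f_0+f_1+h(\ln\delta)'.
\end{equation}
By \eqref{weak}, $\delta\to\delta_0$ weak-$*$ in $L^\infty(0,2)$.

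Fix $\beta\in(0,1)$. There is $y_0=y_0(X)\in(0,\beta)$ with $\delta(y_0)$ bounded away from $0$. Integrating \eqref{key} over $(y_0,2)$ gives $\limsup\int_\beta^2\delta^{-1}\le\int_0^2\delta_0^{-1}$. Therefore
\[
\limsup\int_\beta^2\frac{(\delta-\delta_0)^2}{\delta\,\delta_0^2}=\limsup\int_\beta^2\Big(\frac\delta{\delta_0^2}-\frac2{\delta_0}+\frac1\delta\Big)\le\int_0^\beta\frac1{\delta_0}.
\]
As $\beta\downarrow0$ the left side does not decrease and the right side tends to $0$. So the left side vanishes for every $\beta$. Hence $\delta\to\delta_0$ in $L^2(\beta,2)$, and $\int_\beta^2\delta^{-1}\to\int_\beta^2\delta_0^{-1}$. By Scheff\'e's lemma $\delta^{-1}\to\delta_0^{-1}$ in $L^1(\beta,2)$. Since $\delta,\delta_0\le1$, also $\ln\delta\to\ln\delta_0$ in $L^1(\beta,2)$.

Now \eqref{key} reads $2f_0=\delta^{-1}-\delta-h(\ln\delta)'$, and $\delta_0^{-1}-\delta_0=2a_0$. For fixed $s\in\R$ we deduce that
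\[
\ln\frac{\theta(0,X(y+sh))}{\theta(0,Xy)}=\frac1{2h}\int_y^{y+sh}\Big(\frac1\delta-\delta\Big)-\frac12\ln\frac{\delta(y+sh)}{\delta(y)}\longrightarrow s\,a_0(y)
\]
in $L^1_{loc}(0,2)$. By convexity the quotient on the left is at least $1+sf_0(y)$. Thus $(1+sf_0-e^{sa_0})_+\to0$ in measure. Taking small $s$ of both signs shows that $f_0\to a_0$ in measure. By \eqref{weak} and Scheff\'e's lemma, $f_0\to a_0$ in $L^1(0,1)$, which is \eqref{mL1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{Had},
\[
\zeta(\ell;(0,x))\le\sum_j\frac1{\mu_j(x)}=\int_1^\infty\frac{N_x(t)}{t^2}\,dt\le2x=o(S(x)).
\]
In view of \eqref{FPS} it therefore suffices to treat $z=0$. We may take $v=\theta(0,\cdot)$ and $u=v\int_x^\infty v^{-2}$. Then $uv=G(0,x)\le1$ by \eqref{ric}, and $u(x)\ge v(x)v(x+1)^{-2}$. Together with \eqref{low} and $S(x+1)\sim S(x)$, this proves \eqref{univ}. It also shows that $(iii)$ and $(iv)$ are each equivalent to \eqref{LG}. So is $(i)$, by Propositions \ref{Psuff} and \ref{Pnec}, and so is $(ii)$, by Lemma \ref{Lmean} and Proposition \ref{Pmean}.
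\end{proof}

\subsection{Regular spacing and convergence without an exceptional set}

In this subsection we assume \eqref{clock}. Then \eqref{sep} holds, and with it \eqref{LG} and \eqref{scaled}. We will show that the function $\xi_X$ of \eqref{xi} behaves like that of the constant potential $R$:
\begin{equation}\label{xilim}
\xi_X(R\,\cdot)\to\tfrac12\chi_{(1,\infty)}\quad\text{weak-$*$ in }L^\infty(0,\infty).
\end{equation}
Energies below and above $R$ are treated in the next two lemmas.

\begin{lemma}\label{Lbelow}
For every $\beta\in(0,1)$, $\ \int_0^{\beta R}\xi_X\to0$.
\end{lemma}

\begin{proof}
By \eqref{clock}, $\sqrt{\mu_{j+1}}-\sqrt{\mu_j}\sim\sqrt{\mu_j}/(2\kappa j)$, which is regularly varying of negative index. It is therefore at least $c/X$ as long as $\mu_j\le2R$. In this range $|\mu_j-\mu_n|\ge c^2Rh^2(j-n)^2$, so
\begin{equation}\label{lowpot}
h\sum_{j\ne n}\ln^+\frac{\e R}{|\mu_j-\mu_n|}\le C\sqrt\e,\qquad\mu_n\le R,\ \e<1 .
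\end{equation}
Let $\rho_X$ be the largest distance from an eigenvalue $\mu_n\le\beta R$ to the spectrum of $T_X$. We claim that $\limsup h\ln\rho_X<0$.

If not, then along a sequence there are $\mu_n\le\beta R$ at distance at least $e^{-o(1/h)}$ from that spectrum. Lemma \ref{Lpot}, \eqref{lowpot} and \eqref{split} give
\[
L_X(\mu_n/R)\ge\min_{[0,\beta]}\Lambda_1-C\sqrt\e-o(1),
\]
and the minimum is positive. On the other hand $L_X(\mu_n/R)\le o(1)$, by Lemma \ref{Lgap} if $n\ge1$ and trivially if $n=0$. For small $\e$ this is a contradiction.

Thus $\rho_X$ is exponentially small. It is much smaller than the spacings, so distinct $\mu_n\le\beta R$ are close to distinct eigenvalues of $T_X$. Hence $N_\infty(\lambda)\le N_X(\lambda+\rho_X)$ for $\lambda\le\beta R$. By \eqref{xi}, $\int_0^{\beta R}\xi_X\le\rho_XN_X(R)\to0$.
\end{proof}

\begin{lemma}\label{Labove}
For every compact interval $J\subset(1,\infty)$, $\ \int_J\xi_X(R\lambda)\,d\lambda\to\frac12|J|$.
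\end{lemma}

\begin{proof}
\textbf{First part: the scale of one spacing.} Let $\omega_n=\mu_{n+1}-\mu_n$, and write $z=\mu_n+\omega_nw$. The Herglotz function $M(z)=u'(z,0)/u(z,0)$ has zeros $\lambda_{2j}$ and poles $\lambda_{2j+1}$. The function $\frac1\pi\arg M$ is the Poisson integral of the indicator of $\{M<0\}$. By \eqref{clock}, $(\lambda_{2n+j}-\mu_n)/\omega_n\to j/2$ for each $j\in\mathbb Z$. So in the variable $w$ this indicator converges a.e.\ to that of $\{\tan\pi w<0\}$. Hence there are $A_n>0$ with
\[
A_n^{-1}M(\mu_n+\omega_nw)\to\tan\pi w\qquad\text{locally uniformly for }\Im w>0 .
\]
Put $F_n(z,x)=(A_n^{-1/2}\theta(z,x),A_n^{1/2}\varphi(z,x))^\top$, and write $F_n(\mu_n,x)=r(x)(\cos\alpha(x),\sin\alpha(x))^\top$ with $\alpha(0)=0$. The Wronskian of $\theta$ and $\varphi$ is $1$, so $\alpha'=r^{-2}$. By variation of parameters, $F_n(z,x)^\top=F_n(\mu_n,x)^\top Y_n(w,x)$, where
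\[
\partial_xY_n=\omega_nw\,\mathcal JF_n(\mu_n,x)F_n(\mu_n,x)^\top Y_n,\qquad Y_n(w,0)=I .
\]
In the variable
\[
t=t_n(x)=\frac{\omega_n}2\int_0^xr^2
\]
this is a canonical system on $[0,\infty)$ with trace $2$ and Weyl function $A_n^{-1}M(\mu_n+\omega_nw)$.

Now $\tan\pi w$ is the Weyl function of the Hamiltonian equal to $I$ on $[0,\pi]$ and to $\operatorname{diag}(0,2)$ on $(\pi,\infty)$. By Theorem \ref{dB}, $Y_n(w,x)=e^{tw\mathcal J}+o(1)$ as $n\to\infty$, uniformly for $t\le\pi$ and bounded $w$. Since $G=-\theta(\theta+M\varphi)/M$, we get, uniformly for $t\le\pi$,
\begin{align}
A_n^{-1/2}\theta(z,x)&=r\,[\cos(tw+\alpha)+o(1)],\label{micro1}\\
G(z,x)&=-r^2\Big[\frac{\cos(tw+\alpha)\cos((\pi-t)w-\alpha)}{\sin\pi w}+o(1)\Big].\label{micro2}
\end{align}
These hold locally uniformly for $w\in\C$ and for $\Im w>0$, respectively.

\textbf{Second part: the value of $t_n(X)$.} For $\lambda\in J$ let
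\[
\vartheta(\lambda)=\pi\frac{d\sigma_1}{d\sigma}(\lambda)=\frac1{2\kappa c_d\lambda^{\kappa-1}}\int_0^1\frac{dy}{\sqrt{\lambda-y^d}}\in(0,\pi).
\]
We show that $t_n(X)=\vartheta(\mu_n/R)+o(1)$ for all but $o(1/h)$ of the indices with $\mu_n\in RJ$.

Suppose $\mu_n/R\to\lambda\in J$. Then $\omega_n\sim hR/(\kappa c_d\lambda^{\kappa-1})$. Since $|\alpha(x)-\pi N_x(\mu_n)|\le\pi$, \eqref{scaled} gives $h\alpha(Xy)\to\int_0^y(\lambda-s^d)^{1/2}ds$ for $y\le1$. By Cauchy--Schwarz,
\[
\int_{Xy_1}^{Xy_2}r^2\ge\frac{X^2(y_2-y_1)^2}{\alpha(Xy_2)-\alpha(Xy_1)} .
\]
Sum this over a fine partition of $[0,1]$ and use $h^2X^2R=1$. We obtain, uniformly for $\mu_n\in RJ$,
\begin{equation}\label{tlow}
s_n:=\min\{t_n(X),\pi\}\ge\vartheta(\mu_n/R)-o(1).
\end{equation}

For the opposite bound fix $K\in\mathbb N$, and choose $x\le X$ with $t_n(x)=s_n$. By \eqref{micro1}, $\theta(\cdot,x)$ has at least $Ks_n/\pi-2$ zeros in $[\mu_n,\mu_n+K\omega_n]$ when $X$ is large. By \eqref{inter}, $T_X$ has at least $Ks_n/\pi-3$ eigenvalues there. No point lies in more than $K+1$ of these intervals. Hence
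\[
h\sum_{\mu_n\in RJ}\Big(\frac{Ks_n}\pi-3\Big)\le(K+1)\,\sigma_1(J)+o(1).
\]
Letting $K\to\infty$ gives
\[
\limsup h\sum_{\mu_n\in RJ}s_n\le\pi\sigma_1(J)=\lim h\sum_{\mu_n\in RJ}\vartheta(\mu_n/R).
\]
Together with \eqref{tlow} this gives $h\sum|s_n-\vartheta(\mu_n/R)|\to0$, which proves the assertion. In particular there is $\beta>0$ such that $\beta\le t_n(X)\le\pi-\beta$ for all but $o(1/h)$ of the indices.

\textbf{Third part: averaging.} Fix a large $K$, and let $\rho=K\max\{\omega_n:\mu_n\in RJ\}$, which is $o(R)$. If $z=\lambda+i\rho$ with $\mu_n\le\lambda\le\mu_{n+1}$, then $w$ stays in a compact subset of $\{\Im w\ge K\}$. If also $\beta\le t_n(X)\le\pi-\beta$, then \eqref{micro2} gives
\[
G(\lambda+i\rho,X)=r^2\big[\tfrac i2+O(e^{-2K\beta})+o(1)\big].
\]
The remaining $\lambda\in RJ$ form a set of measure $o(R)$. Since $\frac1\pi\arg G$ is the Poisson integral of $\xi_X$ and $\rho=o(R)$,
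\[
\int_J\xi_X(R\lambda)\,d\lambda=\frac1{\pi R}\int_{RJ}\arg G(\lambda+i\rho,X)\,d\lambda+o(1)=\tfrac12|J|+O(e^{-2K\beta})+o(1).
\]
Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The two lemmas give \eqref{xilim}. By \eqref{xi}, locally uniformly off $[0,\infty)$,
\[
\frac{G(Rz,X)}{G(-R,X)}\to\sqrt{\frac2{1-z}}\,.
\]
Let $\Gamma\in[0,\infty]$ be a limit point of $\sqrt{2R}\,G(-R,X)$. Along the corresponding sequence, $\sqrt R\,G(-k^2R,X)\to\Gamma(1+k^2)^{-1/2}$ for every $k>0$.

By \eqref{ric}, $\sqrt R\,G(-k^2R,X)\le(1+o(1))/(2k)$. Letting $k\to\infty$ gives $\Gamma\le\frac12$. Again by \eqref{ric}, at $z=-k^2R$,
\[
-\partial_z\frac1{G(z,X)}=\int_0^X\frac{\theta(z,x)^2}{\theta(z,X)^2}\,dx+\int_X^\infty\frac{u(z,x)^2}{u(z,X)^2}\,dx\le\frac{1+o(1)}{k\sqrt R}.
\]
Integrating from $z=-4k^2R$ to $z=-k^2R$ yields $\sqrt{1+4k^2}-\sqrt{1+k^2}\le2k\Gamma$. Letting $k\to\infty$ gives $\Gamma\ge\frac12$. Thus $\sqrt R\,G(Rz,X)\to\frac12(1-z)^{-1/2}$ as $X\to\infty$.

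Apply this with $X$ replaced by $x=X+s/\sqrt R$, noting that $Q(x)\sim R$. The function $g(x)=G(-R,x)$ then satisfies $\sqrt R\,g(x)\to1/(2\sqrt2)$, locally uniformly in $s$. Since $\theta'/\theta=(1+g')/(2g)$ at $z=-R$,
\[
\frac{\theta(-R,X+s/\sqrt R)}{\theta(-R,X)}\to e^{\sqrt2\,s}.
\]
These functions of $s$ are convex, so their derivatives converge locally uniformly as well. Integrating the Riccati equation gives
\[
\int_{-s}^0\Big(\frac{q(X+t/\sqrt R)}{R}+1\Big)dt\to2s,\qquad s>0 .
\]
This is statement $(b)$ of Lemma \ref{Lloc} with $k=\sqrt R$. Hence $q_a(X)\sim Q(X)$ and $m(X)\sim\sqrt{Q(X)}$. Finally, $\int_0^xq=m(x)+\int_0^xm^2\sim\int_0^xQ$.
\end{proof}

\section{Further applications}\label{S5}

\subsection{Divergence rates of partial $\zeta$-values}

We prove Corollary \ref{C}$(i)$. Let $N_x^Q(t)=\frac1\pi\int_0^x(t-Q)_+^{1/2}$. By interlacing, and by a beta integral,
\[
\zeta(\ell;(0,x))=\ell\int_1^\infty\frac{N_x(t)}{t^{\ell+1}}\,dt+O(1),\qquad\ell\int_1^\infty\frac{N_x^Q(t)}{t^{\ell+1}}\,dt=\frac{(2\ell-3)!!}{2^\ell(\ell-1)!}\int_0^xQ^{\frac12-\ell}.
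\]
The last expression tends to infinity, by \eqref{Q} and $\ell\le\mathfrak p$.

Fix $K>1$. Then $N_x(t)\sim N_x^Q(t)$ as $t\to\infty$, uniformly in $x$ subject to $t\le KQ(x)$. For $t\ge Q(x)$ this is \eqref{scaled}. For $t=Q(x')$ with $x'\le x$, it follows from $N_{x'}(t)\le N_x(t)\le N_\infty(t)$ and $N_{x'}^Q(t)=N_x^Q(t)=N^Q_\infty(t)$.

In both integrals, bounded $t$ contribute $O(1)$. The range $t>KQ(x)$ contributes at most
\[
Cx(KQ(x))^{\frac12-\ell}\le CK^{\frac12-\ell}\int_0^xQ^{\frac12-\ell}.
\]
Letting $K\to\infty$ finishes the proof. \qed

\subsection{Eigenvalues of truncated problems}

It is shown in \cite[Sect.~4.2]{FPS} that
\[
\lambda_j(0,x)-\lambda_{2j+1}\propto\frac{u(\lambda_{2j+1},x)}{v(\lambda_{2j+1},x)}.
\]
By \eqref{univ} the left side is always at most $e^{-(2-o(1))S(x)}$. Its logarithm is asymptotic to $-2S(x)$ exactly when both $(iii)$ and $(iv)$ of Theorem \ref{T1} hold. This proves Corollary \ref{C}$(ii)$. \qed

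\section{Examples}\label{S6}

\subsection{Weyl's law alone is not enough}

Let $\langle\cdot\rangle$ denote the mean over a period. Put $\beta=\langle(2+\cos x)^{-1/2}\rangle$ and $q(x)=1+\beta^2x^2(2+\cos x)$. Dirichlet--Neumann bracketing on intervals of length $\lambda^{-1/4}$ gives $N(\lambda)\sim\lambda/2$, so $Q(x)\sim x^2$. But $q_a\sim q$, so $(ii)$ of Theorem \ref{T1} fails. The spectrum therefore condenses.

\subsection{Noncondensation allows an exceptional set}

Take $1+x^2$ and double it on the sets $2^j\le|x|\le2^j+2^{-j}$, $j\ge1$. Bracketing again gives $N(\lambda)\sim\lambda/2$. We have $q_a\le C(1+x^2)$, and $q_a\sim x^2$ outside a set of finite measure. Thus $(ii)$ holds and the spectrum is noncondensing. However, $q_1(x)\sim2x^2$ along $x=2^j+2^{-j}$. So \eqref{clock} cannot be replaced by noncondensation in Theorem \ref{T2}.

\subsection{Averaging is needed even for smooth potentials}

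Let $q=x^2+b$, where $b\ge0$ is smooth, even and integrable, with $b(j)=j^2$ for $j\in\mathbb N$. Then $\mathfrak p=1$. By \cite[Ch.~XI, Sect.~9]{Ha} the solutions behave as for $b=0$, so $v(\lambda,x)\propto x^{-(\lambda+1)/2}e^{x^2/2}$. By \eqref{FPS}, $\zeta(1;(0,x))-\frac12\ln x$ converges. Hence so does $\zeta(1;(0,x))-\frac12\int_1^xq^{-1/2}$, and both conclusions of \cite[Thm.~4.3]{FPS} hold.

On the other hand, the ratio of $v(\lambda,x)$ to $q^{-1/4}\exp\int^x\sqrt{q-\lambda}$ is asymptotic to a multiple of $(q(x)/x^2)^{1/4}$, which has no limit. So the converse asked for in \cite[Open Problem~4.4]{FPS} fails as stated, even for $q\in C^\infty$. Theorems \ref{T1} and \ref{T2} show what the spectrum does determine.

\medskip

The lower bound on $q$ entered through \eqref{Had}, \eqref{ric} and convexity, and we have not removed it.

\begin{problem}
Does \eqref{clock} imply $\ln\|\theta(0,\cdot)\|_x\sim S(x)$ if only the operator $T\ge1$, and not $q$, is assumed to be bounded below?
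\end{problem}

\end{document}
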